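\documentclass[12pt,leqno]{article}

\title{Sequential provability and continuous choice principles from intuitionistic analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}{\mathop{{\hat{\,}}}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\res}[2]{\overline{#1}#2}
\newcommand{\converges}{{\downarrow}}
\newcommand{\lthen}{\rightarrow}
\newcommand{\liff}{\leftrightarrow}
\newcommand{\proves}{\vdash}
\newcommand{\el}{\ensuremath{\mathsf{EL}}}
\newcommand{\rca}{\ensuremath{\mathsf{RCA}}}
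\newcommand{\wkl}{\ensuremath{\mathsf{WKL}}}
\newcommand{\markov}{\ensuremath{\mathsf{M}}}
\newcommand{\gc}{\ensuremath{\mathsf{GC}}}
\newcommand{\cn}{\ensuremath{\mathsf{CN}}}
\newcommand{\cs}{\ensuremath{\mathsf{S}}}
\newcommand{\is}{\ensuremath{\mathsf{I}}}
\newcommand{\Neg}{\mathrm{N}}
\newcommand{\rf}{\mathrel{\mathtt{r}}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathfrak{K}}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  Let \(P\) be a statement of the form \(\forall\xi(B(\xi) \lthen \exists\zeta A(\xi,\zeta)).\)
  Dorais showed that a proof of \(P\) in intuitionistic analysis with continuous choice yields a proof of the sequential form of \(P\) in \rca, and that a weaker continuity principle is related in the same way to \(\rca+\wkl.\)
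  We turn both results into equivalences.
  Suppose that \(B\) is arithmetical and defines a provably separable set, and that \(A\) is either \(\Pi^0_2\) or an arithmetical condition on \(\xi\) and \(\zeta(0).\)
  Then the sequential form is provable in \(\rca_0,\) or in \(\rca_0+\wkl,\) if and only if \(\lnot\lnot P\) is provable in the corresponding intuitionistic system.
  A local version holds without separability.
  The bound \(\Pi^0_2\) is optimal, and for some arithmetical \(A\) the sequential form is provable in \(\rca_0\) although full second-order arithmetic does not prove that solutions can be chosen continuously.
  The converse implications are obtained by forcing with finite sequences of instances.
\end{abstract}

\section*{Introduction}

A classical proof of an existence statement
\[\tag{$P$}\forall\xi(B(\xi) \lthen \exists\zeta A(\xi,\zeta))\]
may distinguish cases that cannot be told apart effectively.
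Reverse mathematics detects this by passing to the \emph{sequential form}
\[\tag{$\Seq(P)$}\forall\xi(\forall n B(\xi_n) \lthen \exists\zeta\forall n A(\xi_n,\zeta_n)),\]
which is often stronger than \(P.\)
Hirst and Mummert~\cite{HirstMummert} showed that intuitionistic proofs carry over to sequential forms.
Dorais~\cite{Dorais} proved that this remains true in the presence of continuous choice.
For \(A\) and \(B\) in suitable syntactic classes,
\begin{align*}
  \el+\gc+\cn \proves P \quad&\text{implies}\quad \rca \proves \Seq(P),\\
  \el+\wkl+\gc_L+\cn_L \proves P \quad&\text{implies}\quad \rca+\wkl \proves \Seq(P).
\end{align*}
Here \el\ is elementary intuitionistic analysis, \gc\ and \(\gc_L\) are the generalized continuity principles of Troelstra and van Oosten, and \cn\ and \(\cn_L\) are sets of classical axioms that amount to the Markov principle \markov.

Later work has concentrated on uniform forms, which assert that a single functional solves every instance.
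Fujiwara and Kohlenbach~\cite{FujiwaraKohlenbach} derived uniform forms from proofs in strong semi-intuitionistic systems.
Fujiwara~\cite{Fujiwara} showed that, for statements of a restricted shape, uniform provability in \rca\ is equivalent to intuitionistic provability.
Related characterizations of Weihrauch reducibility were studied by Kuyper~\cite{Kuyper} and Uftring~\cite{Uftring}.
In all of these converse results, the classical proof is assumed to provide an algorithm.
A proof of \(\Seq(P)\) need not provide one.
Its solution to \(\xi_n\) may depend on all of \(\xi,\) through a procedure that is chosen by excluded middle after \(\xi\) is given.

In this paper, we show that the sequential form is nevertheless enough.
Suppose that \(B\) is arithmetical and provably separable and that \(A\) is \(\Pi^0_2.\)
Our first result (Theorem~\ref{T:Kleene}) shows that
\[\rca_0 \proves \Seq(P) \quad\text{if and only if}\quad \el_0+\gc+\markov \proves \lnot\lnot P,\]
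and that both are equivalent to the provability in \(\rca_0\) of the existence of a continuous map from instances to solutions.
Our second result (Theorem~\ref{T:Lifschitz}) shows that
\[\rca_0+\wkl \proves \Seq(P) \quad\text{if and only if}\quad \el_0+\wkl+\gc_L+\markov \proves \lnot\lnot P.\]
The subscript \(0\) indicates restricted induction, and both theorems also hold with full induction.
They allow an arbitrary arithmetical \(A\) when the solution is a number, and they have local forms in which \(B\) is not assumed to be separable.
The double negation can be traded for excluded middle for sentences, but it cannot simply be omitted.
Thus, on this range, no system with the property found by Dorais can prove more than his systems do, up to double negation.

One would like the same equivalences for all arithmetical \(A\) and \(B.\)
We show in Section~\ref{S:Limits} that they fail as soon as \(A\) is \(\Sigma^0_2,\) and that no strengthening of the intuitionistic systems repairs this.
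At higher levels, the passage from \(\Seq(P)\) to continuity requires Turing determinacy.

The nearest results that we know concern truth rather than provability.
Brattka~\cite{BrattkaDis,BrattkaStash} showed that, under determinacy, the parallelization of a discontinuous problem produces noncomputable sets.
Pauly and Sold{\`a}~\cite{PaulySolda} found a least discontinuous problem among those with numerical solutions, without using determinacy.
Our use of a dense sequence of instances is in the tradition of the continuity theorem of Kreisel, Lacombe, and Shoenfield~\cite{KLS}.
An example in~\cite[\S4.3]{Dorais} appears to contradict our first result; we discuss it in Section~\ref{S:Roots}.

\section{The systems \el\ and \rca}

We follow the notation of~\cite{Dorais}, citing sections of the arXiv version.
The system \el\ has variables for numbers and for functions, primitive recursion, choice for quantifier-free formulas, and full induction.
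In \(\el_0,\) induction is restricted to quantifier-free formulas.
The disjunction \(A \lor B\) stands for \(\exists x((x=0 \lthen A) \land (x \neq 0 \lthen B)).\)
For this to obey the usual rules without full induction (see~\cite{Kuyper,Uftring}), we include in \(\el_0\) the case distinction scheme
\[(x=0 \lthen C) \land (x \neq 0 \lthen C) \lthen C.\]
Adding excluded middle gives \rca\ and \(\rca_0,\) which are the function-based versions of the systems of~\cite{Simpson}.
The axiom \wkl\ says that every infinite tree with a bounding function has a path.
The axiom \markov\ is \(\lnot\lnot\exists x(\alpha(x)=0) \lthen \exists x(\alpha(x)=0).\)

We write \(\res{\alpha}{n}\) for the string of the first \(n\) values of \(\alpha,\) and \(\alpha\sigma\) for \(\lambda n.\alpha(n+1).\)
A function \(\alpha\) codes the pair \(\seq{\alpha\pi_0,\alpha\pi_1}\) of its even and odd parts, and also the sequence of functions \(\alpha_n = \lambda j.\alpha(2^n(2j+1)-1).\)
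The partial application of Kleene's second algebra is written \(\alpha|\xi.\)
An \emph{operation} is a partial functional computed by a fixed algorithm.
If \(t\) is an operation, then \(\Lambda\xi.t\) is a function, primitive recursive in the other arguments of \(t,\) such that \((\Lambda\xi.t)|\xi = t\) whenever \(t\) is defined.
Finally, \(\alpha\) codes the compact set
\[[\alpha] = \{\xi : \forall n(\xi(n) \leq \alpha\pi_0(n) \land \alpha\pi_1(\res{\xi}{n})=0)\}.\]

\subsection{The Kleene and Lifschitz settings}

The class \(\Neg_K\) is generated by \(\land,\lthen,\forall\) from the formulas \(C,\) \(\exists xC,\) \(\exists\xi C\) with \(C\) quantifier-free.
The class \(\Neg_L\) has the further generators \(\exists x \leq t\,\forall zC\) and \(\exists\xi \leq \tau\,\forall zC.\)
Every \(\Pi^0_2\) formula is in \(\Neg_K,\) and every formula is classically equivalent to its negative translation, which is in \(\Neg_K.\)
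To treat both of Dorais's theorems at once, we distinguish two settings.
\begin{itemize}
\item In the \emph{Kleene setting}, \cs\ is \(\rca_0\) or \rca, the class \(\Neg\) is \(\Neg_K,\) and \([\alpha]\) is to be read as the singleton \(\{\alpha\}.\)
\item In the \emph{Lifschitz setting}, \cs\ is \(\rca_0+\wkl\) or \(\rca+\wkl,\) the class \(\Neg\) is \(\Neg_L,\) and \([\alpha]\) is the compact set above.
\end{itemize}
In either setting, \(\Gamma\) is generated from the quantifier-free formulas by \(\land,\forall,\exists\) and implications with hypothesis in \(\Neg.\)
Note that \(\Neg \subseteq \Gamma.\)

A formula of the form \(P\) is called a \emph{problem}; it is a sentence unless we mention parameters.
The functions satisfying \(B\) are its \emph{instances}.
We let \(\Cont(P)\) be the statement
\[\exists\alpha\forall\xi(B(\xi) \lthen \alpha|\xi\converges \land [\alpha|\xi] \neq \varnothing \land \forall\zeta \in [\alpha|\xi]\,A(\xi,\zeta)),\]
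and we call such an \(\alpha\) a \emph{solution map}.
Here \(C(\alpha|\xi)\) abbreviates \(\forall\eta(\eta=\alpha|\xi \lthen C(\eta)),\) and both \(\alpha|\xi\converges\) and \(\eta=\alpha|\xi\) are written as \(\Pi^0_2\) formulas.
The scheme \(P \lthen \Cont(P),\) with \(B \in \Neg,\) arbitrary \(A,\) and arbitrary parameters, is \gc\ in the Kleene setting and \(\gc_L\) in the Lifschitz setting.

The intuitionistic system \is\ that corresponds to \cs\ consists of \(\el_0\) or \el\ (according to the induction in \cs), this scheme, and the set \cn\ of all sentences in \(\Neg\) that are provable in \cs.
With full induction, these are the two systems used by Dorais.

\begin{remark}\label{R:Markov}
  The set \cn\ is equivalent to \markov\ in the Kleene setting and to \(\markov+\wkl\) in the Lifschitz setting.
  Indeed, these axioms belong to \cn.
  Conversely, they imply that each generator of \(\Neg\) follows from its double negation, so that each formula in \(\Neg\) is equivalent to its negative translation.
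  They also imply the negative translations of the axioms of \cs.
\end{remark}

\subsection{Separable problems}

Write \(\xi \in \cl\delta\) for \(\forall m\exists i(\res{\delta_i}{m} = \res{\xi}{m}).\)
We let \(P_\delta\) be the problem
\[\forall\xi(B(\xi) \land \xi \in \cl\delta \lthen \exists\zeta A(\xi,\zeta))\]
with parameter \(\delta.\)
We say that \(B\) is \emph{separable} if \cs\ proves that, provided there is an instance, there is a sequence \(\delta\) of instances such that every instance lies in \(\cl\delta.\)
The trivial formula \(0=0\) is separable, as are the usual definitions of Cauchy reals, of colorings, and of infinite binary trees.

We say that \(A\) is \emph{closed} if it is equivalent over \(\rca_0\) to \(\forall m\,C(\xi,\res{\zeta}{m})\) for some arithmetical \(C.\)
It is \emph{numerical} if it is equivalent to \(C(\xi,\zeta(0))\) for some arithmetical \(C.\)
Numerical formulas and \(\Pi^0_1\) formulas are closed.

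\section{From continuous choice to sequential forms}\label{S:Forward}

This section uses Kleene's realizability with functions, as analyzed by Troelstra~\cite{Troelstra}, and its Lifschitz variant, due to van Oosten~\cite{VanOosten}.
When induction is restricted, the Lifschitz case is obtained in~\cite[\S3]{Dorais} with the help of \(\Pi^0_1\)-bounding.
Nemoto and Sato~\cite{NemotoSato} have since studied these interpretations over weak base systems.
We claim no novelty for the soundness proof, and we include it so that the reader can see that no extra induction is used.

\begin{definition}\mbox{}
  \begin{itemize}
  \item \(\alpha \rf A\) is \(A\) for atomic \(A.\)
  \item \(\alpha \rf (A \land B)\) is \(\alpha\pi_0 \rf A \land \alpha\pi_1 \rf B.\)
  \item \(\alpha \rf (A \lthen B)\) is \(\forall\beta(\beta \rf A \lthen \alpha|\beta\converges \land \alpha|\beta \rf B).\)
  \item \(\alpha \rf \forall xA\) is \(\forall x(\alpha_x \rf A).\)
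  \item \(\alpha \rf \forall\xi A\) is \(\forall\xi(\alpha|\xi\converges \land \alpha|\xi \rf A).\)
  \item \(\alpha \rf \exists xA\) is \([\alpha] \neq \varnothing \land \forall\beta \in [\alpha](\beta\sigma \rf A[x/\beta(0)]).\)
  \item \(\alpha \rf \exists\xi A\) is \([\alpha] \neq \varnothing \land \forall\beta \in [\alpha](\beta\pi_1 \rf A[\xi/\beta\pi_0]).\)
  \end{itemize}
\end{definition}

\begin{lemma}\label{L:Codes}
  Provably in \cs, there are operations that compute codes for
  \begin{enumerate}[\upshape\bfseries(a)]
  \item \(\{\xi\},\) from \(\xi\);
  \item \(\{\rho : \seq{\zeta,\rho} \in [\alpha]\},\) from \(\alpha\) and \(\zeta,\) when this set is nonempty;
  \item \(\bigcup_{\xi \in [\alpha]}[\phi|\xi]\) and \(\{\phi|\xi : \xi \in [\alpha]\},\) from \(\alpha\) and \(\phi,\) when \(\phi|\xi\converges\) for all \(\xi \in [\alpha].\)
  \end{enumerate}
\end{lemma}

\begin{proof}
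  This is trivial in the Kleene setting.
  In the Lifschitz setting, a code for a set can be computed from a bound and a \(\Pi^0_1\) definition.
  This gives (a) and (b).

  For the union in (c), consider the nodes of the tree of \(\alpha\) that are too short to determine \((\phi|\xi)\pi_0(n).\)
  They form a bounded tree with no path, which is finite by \wkl.
  Searching for an empty level gives a bound on the \(n\)-th values of all elements of the union.
  For \(\xi \in [\alpha],\) the relation \(\zeta \in [\phi|\xi]\) is \(\Pi^0_1,\) since it says that no finite computation refutes it.
  Over \(\rca_0+\wkl,\) the \(\Pi^0_1\) formulas are closed under bounded existential function quantifiers~\cite[Lemma~VIII.2.4]{Simpson}, so the union has a \(\Pi^0_1\) definition.
  The image is a union of singletons.
\end{proof}

\begin{lemma}\label{L:Glue}
  For each formula \(A\) there is an operation \(\chi_A\) such that, provably in \cs, if \([\alpha]\) is a nonempty set of realizers of \(A,\) then \(\chi_A(\alpha)\) is defined and realizes \(A.\)
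\end{lemma}

\begin{proof}
  We use induction on \(A,\) writing \(F[\alpha]\) for the code of the image of \([\alpha]\) under \(F.\)
  For atomic \(A,\) any function will do.
  For \(B \land C,\) take the pair of \(\chi_B((\beta \mapsto \beta\pi_0)[\alpha])\) and \(\chi_C((\beta \mapsto \beta\pi_1)[\alpha]).\)
  For \(B \lthen C\) and for \(\forall\xi C,\) take \(\Lambda\xi.\chi_C((\beta \mapsto \beta|\xi)[\alpha]).\)
  For \(\forall xC,\) take the sequence whose term with index \(x\) is \(\chi_C((\beta \mapsto \beta_x)[\alpha]).\)
  For an existential formula, take a code for \(\bigcup_{\beta \in [\alpha]}[\beta].\)
\end{proof}

\begin{lemma}\label{L:Self}\mbox{}
  \begin{enumerate}[\upshape\bfseries(a)]
  \item For \(B \in \Neg\) there is an operation \(\omega_B\) of the free variables of \(B\) such that, provably in \cs, if \(B\) holds then \(\omega_B\) is defined and realizes \(B.\)
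  \item For \(A \in \Gamma,\) the system \cs\ proves \((\alpha \rf A) \lthen A.\)
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove both parts by a simultaneous induction.
  In (b), only implication needs attention, and there we apply the given realizer to the one provided by (a) for the hypothesis.

  In (a), take \(\omega_{B \lthen C} = \Lambda\beta.\omega_C,\) which works by (b) for \(B.\)
  Atomic formulas, conjunctions, and universal quantifiers are immediate.
  For \(\exists xC\) and \(\exists\xi C\) with \(C\) quantifier-free, search for a witness, in the second case among the eventually zero functions.
  Pair it with \(\omega_C\) and form a singleton.
  For the additional generators of \(\Neg_L,\) the witnesses form a bounded \(\Pi^0_1\) set.
  Take its image under the map that pairs a witness with the canonical realizer of the matrix.
\end{proof}

\begin{proposition}\label{P:Sound}
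  If \(\is \proves C,\) then there is an operation \(t\) of the free variables of \(C\) such that \cs\ proves that \(t\) is defined and realizes \(C.\)
\end{proposition}

\begin{proof}
  We use induction on derivations.
  The logical axioms and rules that do not mention \(\exists\) have the usual combinatory realizers, and case distinction is realized by a definition by cases.
  For \(\exists\)-introduction, form a singleton.
  For \(\exists\)-elimination with conclusion \(C,\) the premises map a nonempty coded set to a set of realizers of \(C,\) and we apply \(\chi_C\) to the code of this image.

  Lemma~\ref{L:Self} realizes every axiom that lies in \(\Neg\) and is provable in \cs.
  This covers \cn, quantifier-free induction, and the defining and equality axioms.
  If the hypothesis of quantifier-free choice is realized, then it is true, so the function giving least witnesses can be computed from the parameters.
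  Full induction is realized by iterating the realizer of the induction step.
  This is verified by induction in \cs, and it is needed only when \cs\ has full induction.

  It remains to realize \(P \lthen \Cont(P).\)
  Suppose that \(\beta \rf P.\)
  Whenever \(B(\xi)\) holds, \(\beta|\xi|\omega_B\) codes a nonempty set of pairs \(\seq{\zeta,\rho}\) with \(\rho \rf A(\xi,\zeta).\)
  Let \(\alpha|\xi\) code the image of this set under the first projection.
  We use \(\alpha\) as the witness for \(\Cont(P).\)
  Apart from \(A,\) all hypotheses and conjuncts in \(\Cont(P)\) lie in \(\Neg\) and are handled by Lemma~\ref{L:Self}.
  Given \(\xi\) and \(\zeta \in [\alpha|\xi],\) we realize \(A(\xi,\zeta)\) by applying \(\chi_A\) to the code from Lemma~\ref{L:Codes}(b).
\end{proof}

\begin{proposition}\label{P:Extract}
  Let \(P\) be a problem with parameter \(\delta,\) and suppose that \(H(\delta),B \in \Neg\) and \(A \in \Gamma.\)
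  Then
  \[\is \proves \forall\delta(H(\delta) \lthen \lnot\lnot P) \quad\text{implies}\quad \cs \proves \forall\delta(H(\delta) \lthen \Cont(P)).\]
  If \(A \in \Neg,\) then the converse also holds.
\end{proposition}

\begin{proof}
  Work in \cs\ and assume \(H(\delta).\)
  By Proposition~\ref{P:Sound} and Lemma~\ref{L:Self}(a), \(\lnot\lnot P\) has a realizer.
  If \(P\) had none, then every function would realize \(\lnot P,\) and we would obtain a realizer of \(0=1.\)
  So some \(\beta\) realizes \(P.\)
  The function \(\alpha\) constructed from \(\beta\) in the last proof is a solution map, by Lemma~\ref{L:Self}(b).

  If \(A \in \Neg,\) then \(\Cont(P)\) has the form \(\exists\alpha R\) with \(R \in \Neg.\)
  When \cs\ proves \(\forall\delta(H(\delta) \lthen \Cont(P)),\) the sentence \(\forall\delta(H(\delta) \lthen \lnot\forall\alpha\lnot R)\) therefore belongs to \cn.
  Since \(R\) implies \(P\) in \(\el_0,\) the converse follows.
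\end{proof}

\begin{corollary}\label{C:Forward}
  Suppose that \(B \in \Neg\) and \(A \in \Gamma.\)
  If
  \[\is \proves \forall\delta(\forall nB(\delta_n) \lthen \lnot\lnot P_\delta),\]
  then \(\cs \proves \Seq(P).\)
\end{corollary}

\begin{proof}
  Work in \cs, and let \(\xi\) be a sequence of instances.
  Proposition~\ref{P:Extract} gives a solution map \(\alpha\) for \(P_\xi,\) and each \(\xi_n\) lies in \(\cl\xi.\)
  In the Kleene setting, take \(\zeta_n = \alpha|\xi_n.\)
  In the Lifschitz setting, the product of the sets \([\alpha|\xi_n]\) is given by an infinite bounded tree, and we take a path \(\zeta.\)
\end{proof}

\noindent
The hypothesis holds whenever \is\ proves \(P,\) so Corollary~\ref{C:Forward} includes both of Dorais's theorems.
We now show that this weaker hypothesis is also necessary.

\section{The converse for \gc}\label{S:Kleene}

In this section, \cs\ is \(\rca_0\) or \rca, and \(A\) and \(B\) are arithmetical.
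We fix a countable model \(\M\) of \cs\ and a sequence of instances \(\delta \in \M.\)
The words ``finite'' and ``computable'' are understood in the sense of \(\M.\)
We will use the fact that arithmetical formulas are absolute between models of \(\rca_0\) that have the same numbers and contain the parameters.

\begin{definition}
  A \emph{condition} is a finite sequence \(p = \seq{p_0,\dots,p_{k-1}}\) of instances of \(P_\delta,\) coded by a function in \(\M.\)
  Its length is \(|p| = k,\) and conditions are ordered by end extension.
  The \emph{trace} \(\tr p\) is the string \(\res{\gamma}{k},\) where \(\gamma\) is any function with \(\gamma_n = p_n\) for \(n<k.\)
  A \emph{\(\delta\)-extension} of \(p\) is a condition \(p\cat\seq{\delta_{i_0},\dots,\delta_{i_{l-1}}}.\)
\end{definition}

\noindent
The trace depends only on the values \(p_n(j)\) with \(n,j<|p|,\) and it grows as \(p\) is extended.
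A \(\delta\)-extension is specified by a finite list of indices, so it is possible to search through the \(\delta\)-extensions of a condition.

\begin{lemma}\label{L:Dense}
  If \(q\) extends \(p,\) then some \(\delta\)-extension of \(p\) has the same trace as \(q.\)
\end{lemma}

\begin{proof}
  For \(|p| \leq n<|q|,\) replace \(q_n\) by the first \(\delta_i\) that agrees with it below \(|q|.\)
  The list of indices exists by \(\Sigma^0_1\)-bounding.
\end{proof}

A filter is \emph{generic} if it meets every dense class of conditions that is definable in \(\M.\)
Every condition lies in a generic filter.
Such a filter determines a \emph{generic sequence} \(\gamma,\) the union of its traces, and each \(\gamma_n\) is an instance of \(P_\delta\) in \(\M.\)
A condition \emph{forces} an arithmetical statement about \(\gamma\) if the statement holds for all generic filters through that condition.
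As usual, forcing for a fixed formula is definable in \(\M,\) and each statement true of \(\gamma\) is forced by a condition in the filter.

\begin{lemma}\label{L:Generic}
  If \(\gamma\) is generic, then the functions computable from \(\gamma\) form a model of \cs.
\end{lemma}

\begin{proof}
  For \(\rca_0,\) it suffices to verify \(\Sigma^0_1\)-induction relative to \(\gamma\) \cite[Lemma~IX.1.8]{Simpson}.
  All initial segments of \(\gamma\) are coded in \(\M.\)
  Hence each \(\Sigma^0_1\) formula in \(\gamma\) is equivalent to one of the form \(\exists l\,U(x,\res{\gamma}{l}),\) where \(U\) is primitive recursive and is preserved when the string is extended.

  Fix a number \(b\) and a condition \(p,\) and put \(F(q) = \{x<b : U(x,\tr q)\}.\)
  By \(\Sigma^0_1\)-induction in \(\M,\) there is a \(\delta\)-extension \(q\) of \(p\) for which \(F(q)\) has the largest possible size.
  By Lemma~\ref{L:Dense}, \(F(r) = F(q)\) for every extension \(r\) of \(q.\)
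  So \(q\) forces that \(\{x<b : \exists l\,U(x,\res{\gamma}{l})\} = F(q).\)
  Such conditions are dense, which gives bounded \(\Sigma^0_1\)-comprehension and hence \(\Sigma^0_1\)-induction.

  Now suppose that \(\M\) satisfies full induction and that \(p\) forces \(\exists x\,\theta(x),\) where \(\theta\) is arithmetical in \(\gamma.\)
  There is a least \(x\) such that some extension \(q\) of \(p\) forces \(\theta(x).\)
  Then \(q\) forces \(\lnot\theta(y)\) for all \(y<x.\)
  Thus arithmetical induction holds relative to \(\gamma.\)
  In the new model, function quantifiers can be replaced by quantifiers over indices, so full induction holds.
\end{proof}

\begin{lemma}\label{L:Name}
  Suppose that \(\cs \proves \Seq(P).\)
  There are a condition \(p\) and a monotone primitive recursive map \(\Psi\) from strings to strings, with number parameters, that have the following property.
  If \(\xi\) is an instance of \(P_\delta\) in \(\M\) and \(\gamma\) is generic through \(p\cat\seq{\xi},\) then \(\zeta = \bigcup_l \Psi(\res{\gamma}{l})\) is total and satisfies \(A(\xi,\zeta).\)
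\end{lemma}

\begin{proof}
  Take any generic \(\gamma.\)
  By Lemma~\ref{L:Generic} and absoluteness, there is an index \(e\) such that \(\Phi_e^\gamma\) is total and \(\forall nA(\gamma_n,(\Phi_e^\gamma)_n).\)
  Some condition \(p\) forces this statement.
  Let \(\Psi(t)\) be the initial segment of the component with index \(|p|\) that \(\Phi_e\) computes from the oracle string \(t\) in \(|t|\) steps.
\end{proof}

\noindent
We abbreviate \(\Psi(\tr q)\) to \(\Psi(q).\)
The point of the lemma is that \(p\) and \(\Psi\) are fixed before the instance \(\xi\) is chosen.

\begin{proposition}\label{P:Closed}
  Suppose that \(B\) is arithmetical and \(A\) is closed.
  If \(\cs \proves \Seq(P),\) then
  \[\cs \proves \forall\delta(\forall nB(\delta_n) \lthen \Cont(P_\delta)).\]
\end{proposition}

\begin{proof}
  By the completeness theorem, it suffices to find a solution map for \(P_\delta\) in \(\M.\)
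  Write \(A\) as \(\forall m\,C(\xi,\res{\zeta}{m}),\) and let \(p\) and \(\Psi\) be as in Lemma~\ref{L:Name}.
  Let \(\xi\) be an instance of \(P_\delta\) and let \(q\) extend \(p\cat\seq{\xi}.\)
  By considering a generic sequence through \(q,\) we see that:
  \begin{enumerate}[(i)]
  \item every initial segment \(s\) of \(\Psi(q)\) satisfies \(C(\xi,s)\);
  \item for each \(m,\) some extension \(r\) of \(q\) has \(|\Psi(r)|>m.\)
  \end{enumerate}
  By Lemma~\ref{L:Dense}, the extension in (ii) can be taken to be a \(\delta\)-extension.

  Now work in \(\M.\)
  Let \(q^0 = p\cat\seq{\xi},\) and let \(q^{m+1}\) be the first \(\delta\)-extension of \(q^m\) with \(|\Psi(q^{m+1})|>m.\)
  This is a recursion on lists of indices, and by (ii) the search succeeds from any list.
  So \(\zeta = \bigcup_m \Psi(q^m)\) exists in \(\M,\) and \(A(\xi,\zeta)\) holds by (i).
  A single algorithm computes \(\zeta\) from \(\xi\) and the fixed parameters \(p,\) \(\Psi,\) \(\delta.\)
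  Hence \(\Lambda\xi.\zeta\) is a solution map.
\end{proof}

\begin{theorem}\label{T:Kleene}
  In the Kleene setting, suppose that \(A\) and \(B\) are arithmetical formulas in \(\Neg_K\) and that \(A\) is \(\Pi^0_2\) or closed.
  The following are equivalent.
  \begin{enumerate}[\upshape\bfseries(a)]
  \item \(\cs \proves \Seq(P).\)
  \item \(\cs \proves \forall\delta(\forall nB(\delta_n) \lthen \Cont(P_\delta)).\)
  \item \(\is \proves \forall\delta(\forall nB(\delta_n) \lthen \lnot\lnot P_\delta).\)
  \end{enumerate}
  If \(B\) is separable, then they are also equivalent to each of the following.
  \begin{enumerate}[\upshape\bfseries(a)]
  \setcounter{enumi}{3}
  \item \(\cs \proves \Cont(P).\)
  \item \(\is \proves \lnot\lnot P.\)
  \item \(\is + \{C \lor \lnot C : C \text{ a sentence}\} \proves P.\)
  \end{enumerate}
\end{theorem}

\begin{proof}
  For closed \(A,\) Proposition~\ref{P:Closed} shows that (a) implies (b).
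  If \(A\) is \(\forall x\exists y\,R(\xi,\zeta,x,y),\) replace it by the \(\Pi^0_1\) formula \(\forall x\,R(\xi,\zeta\pi_0,x,\zeta\pi_1(x)).\)
  By quantifier-free choice, the two problems have equivalent sequential forms.
  A solution map for the new problem projects to one for the old, so again (a) implies (b).

  Proposition~\ref{P:Extract} shows that (b) is equivalent to (c) and that (d) is equivalent to (e).
  Corollary~\ref{C:Forward} shows that (c) implies (a).
  For separable \(B,\) the equivalence of (b) and (d) is immediate.
  Finally, (e) implies (f) by using \(P \lor \lnot P.\)
  Conversely, (f) implies (e) by the deduction theorem, since the double negation of a finite conjunction of instances of excluded middle is intuitionistically valid.
\end{proof}

\begin{remark}\label{R:Negation}
  The double negation in (e) is needed in both settings.
  Let \(G\) be a true \(\Pi^0_1\) sentence that is not provable in \cs.
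  Then \(G \lor \lnot G\) can be written as a numerical problem, and its sequential form is provable in \(\rca_0.\)
  If \is\ proved it, Proposition~\ref{P:Sound} would give a computable \(t\) that provably realizes it.
  As \(G\) is true, no element of \([t]\) has a nonzero first value.
  By compactness this is a true \(\Sigma^0_1\) statement, so \cs\ would prove it and would therefore prove \(G.\)
\end{remark}

\section{The converse for \(\gc_L\)}\label{S:Lifschitz}

In this section, \(\cs = \cs'+\wkl,\) where \(\cs'\) is \(\rca_0\) or \rca.
We reduce to the previous section by means of the following lemma.
It combines Harrington's conservation proof~\cite[\S IX.2]{Simpson} with the hyperimmune-free basis theorem of Jockusch and Soare~\cite{JockuschSoare}; see~\cite{STY} for related conservation results.
A node of a tree is \emph{extendible} if it has extensions of every greater length in that tree.

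\begin{lemma}\label{L:Compact}
  Let \(\M\) be a countable model of \(\cs'\) and let \(\xi \in \M.\)
  There is a model \(\M'\) of \(\cs'+\wkl\) that has the same numbers, contains \(\xi,\) and has the following property.
  If \(\zeta \in \M'\) and \(\forall m\,C(\xi,\res{\zeta}{m})\) with \(C\) arithmetical, then \(\zeta\) is a path through a bounded tree in \(\M\) all of whose extendible nodes \(s\) satisfy \(C(\xi,s).\)
\end{lemma}

\begin{proof}
  Consider the binary sequences \(w\) such that \(w_0\) is the graph of \(\xi\) and \(w_{n+1}(j) \neq \Phi_j^{w_0,\dots,w_n}(j)\) whenever the right side converges.
  They are the paths through a binary tree \(U \in \M.\)
  This tree is infinite, since the requirements that are visible by a given stage can be met one column at a time by primitive recursion.

  Force with the infinite subtrees of \(U\) in \(\M,\) and let \(w\) be a generic path.
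  By Harrington's lemma~\cite[Lemma~IX.2.4]{Simpson}, \(\Sigma^0_1\)-induction holds relative to \(w.\)
  If \(\M\) satisfies full induction, then arithmetical induction holds relative to \(w,\) by the argument in Lemma~\ref{L:Generic}.
  Let \(\M'\) consist of the functions that are computable from \(w_0,\dots,w_n\) for some \(n.\)
  Any two disjoint sets that are \(\Sigma^0_1\) in \(w_0,\dots,w_n\) are separated by a set computable from \(w_{n+1},\) so \(\M'\) satisfies \wkl.
  Its functions are indexed arithmetically in \(w,\) so it satisfies \(\cs'.\)

  Suppose that \(\zeta = \Phi_e^w\) is as in the statement.
  Some \(V\) in the generic filter forces that \(\Phi_e^w\) is total and that all its initial segments satisfy \(C.\)
  Write \(\Phi_e^t\) for the string computed from \(t\) in \(|t|\) steps.
  For each \(n,\) the subtree \(\{t \in V : |\Phi_e^t|<n\}\) is finite, for otherwise it would force partiality.
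  So there is an increasing function \(l \in \M\) such that \(|\Phi_e^t| \geq n\) for all \(t \in V\) of length \(l(n).\)
  Let
  \[T = \{s : s \subseteq \Phi_e^t \text{ for some } t \in V \text{ of length } l(|s|)\}.\]
  This is a bounded tree in \(\M,\) and \(\zeta\) is a path through it.
  If \(s\) is extendible in \(T,\) then the nodes \(t \in V\) with \(\Phi_e^t\) compatible with \(s\) form an infinite subtree of \(V.\)
  This subtree forces \(s \subseteq \Phi_e^w,\) and so \(C(\xi,s)\) holds.
\end{proof}

\noindent
In particular, every function in \(\M'\) is bounded by a function in \(\M.\)

\begin{theorem}\label{T:Lifschitz}
  In the Lifschitz setting, suppose that \(A\) and \(B\) are arithmetical formulas in \(\Neg_K\) and that \(A\) is \(\Pi^0_2\) or numerical.
  Then statements {\upshape(a)--(c)} of Theorem~\ref{T:Kleene} are equivalent.
  If \(B\) is separable, then all six statements are equivalent.
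\end{theorem}

\begin{proof}
  Only the implication from (a) to (b) needs a new proof.
  Assume that \(\cs \proves \Seq(P).\)

  \medskip\noindent\emph{The \(\Pi^0_2\) case.}
  As before, we may assume that \(A\) is \(\Pi^0_1,\) say \(\forall m\,Q(\res{\xi}{m},\res{\zeta}{m})\) with \(Q\) primitive recursive.
  Let \(P'\) be the problem with the same instances that asks for a function \(\beta\) such that
  \[\forall m\,\exists s\,\bigl(|s|=m \land \forall j<m\,(s(j) \leq \beta(j)) \land \forall j \leq m\,Q(\res{\xi}{j},\res{s}{j})\bigr).\]
  Let \(\xi\) be a sequence of instances in a countable model \(\M\) of \(\cs'.\)
  The model \(\M'\) of Lemma~\ref{L:Compact} contains a sequence of solutions to \(P,\) and this sequence is bounded by some \(\beta \in \M.\)
  By absoluteness, \(\beta_n\) is a \(P'\)-solution to \(\xi_n\) for each \(n.\)
  Thus \(\cs' \proves \Seq(P').\)

  By Proposition~\ref{P:Closed}, \(\cs'\) proves that \(P'_\delta\) has a single-valued solution map \(\alpha\) whenever \(\delta\) is a sequence of instances.
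  By \wkl, the set \(\{\zeta \leq \alpha|\xi : A(\xi,\zeta)\}\) is then nonempty for every instance \(\xi\) of \(P_\delta.\)
  A code for it can be computed from \(\xi\) and \(\alpha,\) as required.

  \medskip\noindent\emph{The numerical case.}
  Write \(A\) as \(C(\xi,\zeta(0)).\)
  Say that a string or function \emph{removes} \(y\) if it takes the value \(y+1\) at some positive argument.
  Let \(P'\) be the problem with the same instances that asks for a function \(\eta\) such that some \(y \leq \eta(0)\) is not removed by \(\eta,\) and every such \(y\) satisfies \(C(\xi,y).\)

  We first show that \(\cs' \proves \Seq(P').\)
  Let \(\xi,\) \(\M,\) and \(\M'\) be as above.
  Some \(\zeta \in \M'\) satisfies \(\forall n\,C(\xi_n,\zeta(n)).\)
  By Lemma~\ref{L:Compact}, \(\M\) has an infinite tree \(T,\) bounded by some \(\beta,\) whose extendible nodes \(s\) satisfy \(\forall n<|s|\,C(\xi_n,s(n)).\)
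  Let \(\eta_n(0) = \beta(n),\) and let \(\eta_n\) remove \(y\) when a level of \(T\) above \(n\) is found that has no node with value \(y\) at \(n.\)
  By \(\Sigma^0_1\)-bounding, the numbers that are not removed are the values at \(n\) of extendible nodes, and there is at least one.
  So \(\eta\) is a sequence of \(P'\)-solutions.

  Now let \(\M\) be a countable model of \cs, let \(\delta \in \M\) be a sequence of instances, and apply Lemma~\ref{L:Name} to \(P'\) and \(\cs'.\)
  Given an instance \(\xi\) of \(P_\delta,\) search for a \(\delta\)-extension \(q^0\) of \(p\cat\seq{\xi}\) such that \(\Psi(q^0)\) is nonempty, and let \(b\) be the first entry of \(\Psi(q^0).\)
  For \(q\) extending \(q^0,\) let \(R(q)\) be the set of \(y \leq b\) that are removed by \(\Psi(q).\)
  Using a generic sequence through \(q\) and Lemma~\ref{L:Dense}, we see that:
  \begin{enumerate}[(i)]
  \item some \(y \leq b\) is not in \(R(q)\);
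  \item if \(y \leq b\) and \(\lnot C(\xi,y),\) then \(y \in R(r)\) for some \(\delta\)-extension \(r\) of \(q.\)
  \end{enumerate}
  Let \(q^{j+1}\) be the first \(\delta\)-extension of \(q^j\) with \(R(q^{j+1}) \supsetneq R(q^j),\) if there is one.
  Since \(R(q^j)\) has at least \(j\) elements, \(\Sigma^0_1\)-induction gives a last \(j\) for which \(q^j\) is defined.
  Apply (i) and (ii) to this last condition.
  They show that the set of \(y \leq b\) that lie in no \(R(q^j)\) is nonempty and that all its elements satisfy \(C(\xi,y).\)
  This set is \(\Pi^0_1\) uniformly in \(\xi.\)
  We can therefore compute from \(\xi\) a code for the compact set of constant functions with these values.
\end{proof}

\section{Limits of the converse}\label{S:Limits}

Apply Lemma~\ref{L:Compact} to the \(\omega\)-model of computable functions, and call the resulting model \(\K.\)
It satisfies \(\rca+\wkl\) and has two further properties.
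\begin{enumerate}[(K1)]
\item Every function in \(\K\) is bounded by a computable function.
\item If a set of the form \(\{\eta : \forall m\,C(\res{\eta}{m})\},\) with \(C\) arithmetical, has an element in \(\K,\) then it includes a nonempty compact set with a computable code.
\end{enumerate}
A single-valued solution map gives a compact-valued one.
So, by Proposition~\ref{P:Extract}, if \(P\) has no compact-valued solution map in \(\K,\) then none of the systems \is\ proves \(\lnot\lnot P.\)
Here \(A\) and \(B\) may be written in any classically equivalent form that lies in \(\Neg_K.\)

Let \(\varphi_e\) be the \(e\)-th partial computable function.
Say that \(\zeta\) \emph{certifies} \(\xi\) if \(\zeta(0)=0\) and, for each \(n,\) the computation of \(\varphi_{\zeta(1)}(n)\) halts within \(\zeta(n+2)\) steps with a value at least \(\xi(n).\)
This is a \(\Pi^0_1\) relation.
An index for a bound on \(\xi\) uniformly gives indices for bounds on the functions \(\xi_n,\) so \(\rca_0\) proves:
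\begin{enumerate}[(\(*\))]
\item If \(\xi\) is bounded by a total computable function, then there is a \(\zeta\) such that \(\zeta_n\) certifies \(\xi_n\) for every \(n.\)
\end{enumerate}

\begin{lemma}\label{L:Certify}
  Suppose that the following holds in \(\K\): for every \(\xi,\) the value \(\alpha|\xi\) is defined and each \(\zeta \in [\alpha|\xi]\) with \(\zeta(0)=0\) certifies \(\xi.\)
  Then \(\K\) contains a sequence of functions \(\xi^e\) such that \(\xi^e(0)=e\) and no element of \([\alpha|\xi^e]\) has first value \(0.\)
\end{lemma}

\begin{proof}
  For the input \(\seq{e,0,0,\dots},\) the bound \(b\) on \(\zeta(1)\) given by \(\alpha\) is determined by an initial segment of some length \(m \geq 1.\)
  Change the input at \(m\) to a number greater than all convergent values \(\varphi_j(m)\) with \(j \leq b.\)
  No function with \(\zeta(1) \leq b\) certifies the resulting eventually zero function \(\xi.\)
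  By \wkl, some level of the tree of \(\alpha|\xi\) has no node beginning with \(0.\)
  We can search for such a \(\xi\) and such a level, computably in \(\alpha\) and \(e.\)
\end{proof}

\begin{proposition}\label{P:Examples}
  There are problems of each of the following kinds that have no compact-valued solution map in \(\K.\)
  \begin{enumerate}[\upshape\bfseries(a)]
  \item \(B\) is trivial, \(A\) is \(\Sigma^0_2,\) and \(\rca_0 \proves \Seq(P).\)
  \item \(B\) is separable and \(\Pi^1_1,\) \(A\) is \(\Pi^0_1,\) and \(\rca_0 \proves \Seq(P).\)
  \item \(B\) and \(A\) are \(\Pi^0_1,\) \(A\) is numerical, and \(\rca_0 \proves \Seq(P).\)
  \item \(B\) is trivial, \(A\) is closed, and \(\rca_0+\wkl \proves \Seq(P).\)
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a) Let \(A(\xi,\zeta)\) say that either \(\zeta\) certifies \(\xi,\) or \(\zeta(0) \neq 0\) and there is an \(n\) such that \(\varphi_{\xi(0)}(n)\) diverges or is less than \(\zeta(n+1).\)
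  To prove \(\Seq(P),\) use \((*)\) if the given sequence \(\xi\) is computably bounded.
  Otherwise, take \(\zeta_n = \seq{1}\cat\xi\) for every \(n.\)

  Suppose that \(\alpha\) is a solution map in \(\K,\) and let \(\xi^e\) be as in Lemma~\ref{L:Certify}.
  By (K1), there is a computable \(h\) such that \(\zeta(n+1) \leq h(e,n)\) for all \(e,n\) and all \(\zeta \in [\alpha|\xi^e].\)
  The recursion theorem gives an \(e\) with \(\varphi_e = \lambda n.h(e,n).\)
  For this \(e,\) no element of \([\alpha|\xi^e]\) is a solution, which is a contradiction.

  (b) Let \(B\) be the sentence saying that every function is computably bounded, and let \(A\) say that \(\zeta\) certifies \(\xi.\)
  Then \(\Seq(P)\) follows from \((*).\)
  In \(\K\) every function is an instance, and Lemma~\ref{L:Certify} shows that a solution map would take an empty value.

  (c) Let \(H(n,s)\) say that every computation \(\varphi_e(e)\) with \(e<n\) that halts does so within \(s\) steps.
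  This is \(\Pi^0_1,\) and \(\rca_0\) proves \(\forall n\exists sH(n,s).\)
  Let \(B(\xi)\) be \(H(\xi(0),\xi(1)),\) and let \(A(\xi,\zeta)\) be \(H(\xi(0)+1,\zeta(0)).\)
  Consider a sequence of instances \(\xi.\)
  If the numbers \(\xi_n(0)\) are bounded by \(b,\) then any \(s\) with \(H(b+1,s)\) solves all of them.
  Otherwise, to solve \(\xi_n,\) search for \(k\) with \(\xi_k(0)>\xi_n(0)\) and return \(\xi_k(1).\)
  This proves \(\Seq(P).\)

  Given a solution map \(\alpha\) in \(\K,\) let \(s_0=0,\) and let \(s_{n+1}\) be the bound on \(\zeta(0)\) that \(\alpha\) gives for the input \(\seq{n,s_n,0,0,\dots}.\)
  Then \(H(n,s_n)\) holds for all \(n.\)
  By (K1), the halting problem would be decidable.

  (d) When \(\varphi_e\) is total, let \(T_e\) and \(h_e\) be the tree and the bound of the compact set \([\varphi_e].\)
  Let \(l_e\) be the least \(l>2e+1\) such that no node of \(T_e\) of length \(l\) has value \(0\) at \(2e+1,\) with \(l_e=\infty\) if there is none.
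  Let \(\mathcal{C}\) be the set of all \(\eta\) such that, whenever \(\varphi_e\) is total:
  \begin{itemize}
  \item if \(l_e=\infty,\) then \(\eta(2e+1) \neq 0\);
  \item if \(l_e<\infty,\) then \(\eta(2e+1)=0\) or \(\eta(n)>h_e(n)\) for some \(n<l_e.\)
  \end{itemize}
  Each requirement concerns a finite initial segment of \(\eta,\) so \(\mathcal{C}\) has the form in (K2).
  If \([\varphi_e]\) is nonempty, then one of its elements violates the requirement for \(e.\)
  Hence \(\mathcal{C}\) has no element in \(\K.\)

  On the other hand, \(\rca_0+\wkl\) proves that \(\mathcal{C}\) is nonempty if some \(\xi\) is not computably bounded.
  For each \(e,\) go through \(l=2e+2,2e+3,\dots,\) attempting to compute \(\res{h_e}{l}\) and level \(l\) of \(T_e.\)
  If \(\xi(n)>h_e(2n)\) for some \(n\) with \(2n<l,\) put \(e\) into \(X_1\) and stop.
  Otherwise, if the level has no node with value \(0\) at \(2e+1,\) put \(e\) into \(X_0\) and stop.
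  By \(\Sigma^0_1\)-separation, there is an \(\eta\) with \(\eta\pi_0=\xi\) and \(\eta(2e+1)=i\) for \(e \in X_i.\)
  Suppose that \(\varphi_e\) is total.
  If \(l_e=\infty,\) then \(e \in X_1,\) because \(\lambda n.h_e(2n)\) does not bound \(\xi.\)
  If \(l_e<\infty,\) then the process stops by level \(l_e,\) and either outcome meets the requirement.
  Thus \(\eta \in \mathcal{C}.\)

  Let \(A(\xi,\zeta)\) say that either \(\zeta\) certifies \(\xi,\) or \(\zeta(0) \neq 0\) and \(\zeta\sigma \in \mathcal{C}.\)
  Then \(A\) is closed, and \(\Seq(P)\) follows from \((*)\) and the previous paragraph.
  By Lemma~\ref{L:Certify}, a solution map in \(\K\) would give an element of \(\mathcal{C}\) in \(\K.\)
\end{proof}

\noindent
Part (a) shows that \(\Pi^0_2\) is optimal in both theorems, and part (b) shows that \(B\) cannot be \(\Pi^1_1.\)
Part (c) shows that separability is needed for the global statements.
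Part (d) explains why Theorem~\ref{T:Lifschitz} does not cover all closed formulas.
These failures are not due to a poor choice of intuitionistic system.

\begin{corollary}
  Let \(\mathsf{T}\) be any extension of \(\el_0+\gc\) or of \(\el_0+\gc_L.\)
  Suppose that \(\rca+\wkl \proves \Seq(Q)\) for every problem \(Q\) that has its formulas in the corresponding class \(\Neg\) and is provable in \(\mathsf{T}.\)
  Then \(\mathsf{T}\) does not prove \(\lnot\lnot P\) for any of the problems in Proposition~\ref{P:Examples}.
\end{corollary}

\begin{proof}
  Otherwise \(\mathsf{T}\) would prove \(\lnot\lnot\Cont(P),\) which is equivalent to a sentence in \(\Neg.\)
  With dummy variables, this sentence is a problem that is equivalent to its own sequential form.
  It is false in \(\K.\)
\end{proof}

For general arithmetical \(A,\) a provable sequential form does guarantee that a solution map exists, but the proof uses determinacy.
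Part (a) below is essentially Brattka's argument~\cite{BrattkaDis,BrattkaStash}.
Part (b) shows that some determinacy is unavoidable.

\begin{proposition}
  In the Kleene setting, the following hold.
  \begin{enumerate}[\upshape\bfseries(a)]
  \item If \(A\) and \(B\) are arithmetical and \(\rca \proves \Seq(P),\) then \(\Cont(P)\) is true.
  \item For each arithmetical formula \(D(\eta)\) there is a problem \(P,\) with \(B\) trivial and \(A\) arithmetical, such that \(\rca_0 \proves \Seq(P)\) and \(\rca_0+\Cont(P)\) proves that if \(D\) is Turing invariant, then it has a constant truth value on some cone of Turing degrees.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a) Consider the game in which I plays the values of \(\xi\) and II, who may pass, plays the values of \(\zeta.\)
  Player II wins if \(B(\xi)\) fails or if \(\zeta\) is total and \(A(\xi,\zeta).\)
  This game is determined~\cite{Martin}, and a winning strategy for II gives a solution map.
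  Suppose that I has a winning strategy \(\tau.\)
  Let \(\xi_e\) be its response when II plays \((\Phi_e^\tau)_e,\) passing while waiting for each value.
  Then \(\xi\) is a sequence of instances computable from \(\tau.\)
  The functions computable from \(\tau\) form a model of \rca, so some \(\Phi_e^\tau\) is a sequence of solutions.
  But then \((\Phi_e^\tau)_e\) defeats \(\tau.\)

  (b) Let \(A(\xi,\zeta)\) be \(\xi \leq_T \zeta\sigma \land (\zeta(0)=0 \liff D(\zeta\sigma)).\)
  A sequence \(\xi\) is solved by taking \(\zeta_n = \seq{i}\cat\xi\) for all \(n,\) where \(i\) is chosen according to whether \(D(\xi)\) holds.
  Suppose that \(\alpha\) is a solution map.
  Its first output value \(i\) on the zero function is determined by a finite string \(s.\)
  If \(\eta \geq_T \alpha\) and \(\zeta = \alpha|(s\cat\eta),\) then \(\zeta\sigma \equiv_T \eta.\)
  So \(D(\eta) \liff i=0\) for all \(\eta \geq_T \alpha,\) provided that \(D\) is invariant.
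\end{proof}

\noindent
By work of Friedman~\cite{Friedman}, refined by Martin (see~\cite{MontalbanShore}), there is a parameter-free arithmetical \(D\) for which this instance of Turing determinacy is not provable in full second-order arithmetic.
For the corresponding problem, \(\rca_0\) proves \(\Seq(P),\) while second-order arithmetic does not prove \(\Cont(P).\)

\section{Applications}

In~\cite{HirstMummert,Dorais}, a reversal for \(\Seq(P)\) is used to show that \(P\) has no intuitionistic proof.
Theorems~\ref{T:Kleene} and~\ref{T:Lifschitz} show that this method is complete for the separable problems that they cover: if \is\ does not prove \(\lnot\lnot P,\) then the sequential form is unprovable in \cs.
The theorems also have purely classical consequences.

\subsection{Iterated and uniform forms}

In the sequential form, all instances are given in advance.
It turns out that each instance may as well be the solution to the previous one.

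\begin{corollary}
  Suppose that \(B\) is arithmetical and separable, that \(A\) is \(\Pi^0_2\) or closed, and that \rca\ proves \(B(\xi) \land A(\xi,\zeta) \lthen B(\zeta).\)
  If \(\rca \proves \Seq(P),\) then
  \[\rca \proves \forall\xi(B(\xi) \lthen \exists\zeta(\zeta_0=\xi \land \forall nA(\zeta_n,\zeta_{n+1}))).\]
\end{corollary}

\begin{proof}
  Theorem~\ref{T:Kleene} gives a solution map \(\alpha.\)
  Put \(\zeta_0=\xi\) and \(\zeta_{n+1}=\alpha|\zeta_n.\)
  By induction, each \(\zeta_n\) is defined and is an instance.
  The whole sequence is computable from \(\alpha\) and \(\xi.\)
\end{proof}

Kohlenbach's finite type system \(\rca_0^\omega\) has quantifier-free choice from functions to numbers, and it is conservative over \(\rca_0\)~\cite{Kohlenbach}.

\begin{corollary}
  If \(B\) is trivial and \(A\) is \(\Pi^0_2\) or closed, then \(\rca_0 \proves \Seq(P)\) if and only if \(\rca_0^\omega \proves \exists F\forall\xi A(\xi,F(\xi)).\)
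\end{corollary}

\begin{proof}
  Theorem~\ref{T:Kleene} gives a total solution map, and quantifier-free choice turns it into a functional.
  Conversely, \(F\) can be applied to each term of a sequence, and we appeal to conservativity.
\end{proof}

\subsection{Complex square roots}\label{S:Roots}

In~\cite[\S4.3]{Dorais}, the existence of square roots of complex numbers is proposed as a counterexample to the converse of the first theorem of that paper.
Its sequential form is provable in \(\rca_0,\) whereas no continuous function on \(\mathbb{C}\) selects a square root of each number.

However, the Cauchy complex numbers are separable and the condition \(\zeta^2=\xi\) is \(\Pi^0_1,\) so Theorem~\ref{T:Kleene} gives a solution map.
There is no conflict, because a solution map acts on Cauchy sequences and may give different roots for two sequences with the same limit.
Indeed, the following familiar algorithm is such a map.
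It outputs \(0\) as long as the input is small enough for \(0\) to approximate both roots to the current precision.
Once the input is seen to be apart from \(0,\) it commits to one branch of the square root.
The correctness of this algorithm is a sentence in \cn, so \(\el+\cn\) does prove that every complex number has a square root.
The failures of the converse are those described in Remark~\ref{R:Negation} and Section~\ref{S:Limits}.

\begin{thebibliography}{99}

\bibitem{BrattkaStash}
V.~Brattka, \emph{Stashing and parallelization pentagons}, Log. Methods Comput. Sci. \textbf{17} (2021), no.~4, paper 20.

\bibitem{BrattkaDis}
V.~Brattka, \emph{The discontinuity problem}, J. Symb. Log. \textbf{88} (2023); arXiv:2012.02143.

\bibitem{Dorais}
F.~G. Dorais, \emph{Classical consequences of continuous choice principles from intuitionistic analysis}, Notre Dame J. Form. Log. \textbf{55} (2014), 25--39; arXiv:1207.6434.

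\bibitem{Friedman}
H.~M. Friedman, \emph{Higher set theory and mathematical practice}, Ann. Math. Logic \textbf{2} (1971), 325--357.

\bibitem{Fujiwara}
M.~Fujiwara, \emph{Intuitionistic provability versus uniform provability in RCA}, Evolving Computability, Lecture Notes in Comput. Sci., vol.~9136, Springer, 2015, 186--195.

\bibitem{FujiwaraKohlenbach}
M.~Fujiwara and U.~Kohlenbach, \emph{Classical provability of uniform versions and intuitionistic provability}, Math. Log. Q. \textbf{61} (2015), 132--150.

\bibitem{HirstMummert}
J.~L. Hirst and C.~Mummert, \emph{Reverse mathematics and uniformity in proofs without excluded middle}, Notre Dame J. Form. Log. \textbf{52} (2011), 149--162.

\bibitem{JockuschSoare}
C.~G. Jockusch, Jr. and R.~I. Soare, \emph{\(\Pi^0_1\) classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

\bibitem{Kohlenbach}
U.~Kohlenbach, \emph{Higher order reverse mathematics}, Reverse Mathematics 2001, Lect. Notes Log., vol.~21, Assoc. Symbol. Logic, 2005, 281--295.

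\bibitem{KLS}
G.~Kreisel, D.~Lacombe, and J.~R. Shoenfield, \emph{Partial recursive functionals and effective operations}, Constructivity in Mathematics, North-Holland, 1959, 290--297.

\bibitem{Kuyper}
R.~Kuyper, \emph{On Weihrauch reducibility and intuitionistic reverse mathematics}, J. Symb. Log. \textbf{82} (2017), 1438--1458.

\bibitem{Martin}
D.~A. Martin, \emph{Borel determinacy}, Ann. of Math. (2) \textbf{102} (1975), 363--371.

\bibitem{MontalbanShore}
A.~Montalb{\'a}n and R.~A. Shore, \emph{The strength of Turing determinacy within second order arithmetic}, Fund. Math. \textbf{232} (2016), 249--268.

\bibitem{NemotoSato}
T.~Nemoto and K.~Sato, \emph{A marriage of Brouwer's intuitionism and Hilbert's finitism I: Arithmetic}, J. Symb. Log. \textbf{87} (2022), 437--497.

\bibitem{VanOosten}
J.~van Oosten, \emph{Lifschitz' realizability}, J. Symb. Log. \textbf{55} (1990), 805--821.

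\bibitem{PaulySolda}
A.~Pauly and G.~Sold{\`a}, \emph{Sequential discontinuity and first-order problems}, arXiv:2401.12641, 2024.

\bibitem{Simpson}
S.~G. Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{STY}
S.~G. Simpson, K.~Tanaka, and T.~Yamazaki, \emph{Some conservation results on weak K{\"o}nig's lemma}, Ann. Pure Appl. Logic \textbf{118} (2002), 87--114.

\bibitem{Troelstra}
A.~S. Troelstra (ed.), \emph{Metamathematical investigation of intuitionistic arithmetic and analysis}, Lecture Notes in Math., vol.~344, Springer, 1973.

\bibitem{Uftring}
P.~Uftring, \emph{The characterization of Weihrauch reducibility in systems containing \(\mathrm{E}\text{-}\mathrm{PA}^\omega+\mathrm{QF}\text{-}\mathrm{AC}^{0,0}\)}, J. Symb. Log. \textbf{86} (2021), 224--261.

\end{thebibliography}

\end{document}
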